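\documentclass[reqno,12pt]{amsproc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all,cmtip]{xy}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{ex}[theorem]{Example}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Rees}{\mathcal{R}}
\newcommand{\Fl}{\mathcal{U}}
\newcommand{\Star}{\mathsf{S}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\coker}{coker}

\title{Root Systems for Maps of Persistence Modules and for Multiparameter Persistence}
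\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Barcodes exist because indecomposable persistence modules correspond to the positive roots of type A. Maps of persistence modules and multiparameter modules are wild in general, and their commutativity relations place them outside the scope of Kac's theorem. We prove that a classification by roots nevertheless holds on every finite grid with at most three parameters. The root of a module counts relations minus generators in each coordinate hyperplane. An indecomposable module with prescribed counts exists if and only if they form a positive root of a three-armed diagram with central coefficient at least two. It is unique when the root is real, and moves in a family of known dimension when the root is imaginary. For maps of persistence modules, of any length and with arbitrarily nested bars, the diagram has type E and the root is read off from four barcodes. The necessity and uniqueness statements extend to any number of parameters and to maps of zigzag modules.
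\end{abstract}

\section*{Introduction}

The bars of a persistence module are positive roots of a quiver of type A. A map $\phi$ between two persistence modules is a commutative diagram
\begin{equation}\label{eq:ladder}
\vcenter{\xymatrix{
V_0 \ar[r] \ar[d]_{\phi_0} & V_1 \ar[r] \ar[d]_{\phi_1} & \cdots \ar[r] & V_\ell \ar[d]^{\phi_\ell}\\
W_0 \ar[r] & W_1 \ar[r] & \cdots \ar[r] & W_\ell
}}
\end{equation}
of finite-dimensional vector spaces over a field $\F$, and one would like an equally good description of its indecomposable pieces. Jacquard, Nanda and Tillmann \cite{JNT} proved that $\phi$ is a partial matching of bars if neither barcode contains strictly nested bars. They also showed that one nested pair is enough for this to fail.

For long diagrams the problem is wild. Wildness alone does not rule out a general theory: Kac's theorem describes, for every quiver without relations, which dimension vectors carry indecomposables and how many they carry. But the squares in \eqref{eq:ladder} commute, so that theorem does not apply. We show that it becomes true once the dimension vector is replaced by a different invariant. The argument has three stages.

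\subsection*{Modules as Triples of Flags}
Let $A_\bullet$, $B_\bullet$ and $C_\bullet$ be increasing flags in one vector space. The failure of the distributive law,
\[
M_{(i,j,k)}=\frac{(A_i+B_j)\cap C_k}{(A_i\cap C_k)+(B_j\cap C_k)},
\]
is a three-parameter persistence module. Theorem \ref{thm:flags} shows that every module on a finite three-dimensional grid arises in this way, from a triple which is unique up to one-dimensional summands. Triples of flags are representations of a star-shaped quiver, and this quiver has no relations.

\subsection*{The Space of Indecomposables}
Take a minimal presentation of $M$. Let $\alpha^j_i$ be the number of relations minus the number of generators whose degree has $j$-th coordinate $i$. We call $\alpha$ the \emph{profile} of $M$. Its three sequences have a common sum $r$, and we set
\[
Q(\alpha)=\frac12\Big(\sum_{i,j}(\alpha^j_i)^2-r^2\Big).
\]
Our main result, Theorem \ref{thm:main}, states the following over an algebraically closed field. \emph{The profiles of indecomposable modules are exactly the positive roots of the star with $r\ge 2$. A root with $Q=1$ carries one indecomposable, and any other root carries a family with $1-Q$ parameters.} Over $\F_q$, the absolutely indecomposable modules with a given profile are counted by a Kac polynomial. Like Kac's theorem, the result does not list the members of each family. Necessity and uniqueness hold for any number of parameters, while existence fails from four parameters onwards.

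\subsection*{Classifying Maps of Persistence Modules}
For the map \eqref{eq:ladder}, the star is the diagram $E_{\ell+5}$ and the profile is determined by barcodes. Let $v,w,k,c$ be the numbers of bars in $V$, $W$, $\ker\phi$ and $\coker\phi$. Let $\nu_t$ count the bars of $W$ and $\ker\phi$ which start at $t$, together with the bars of $V$ and $\coker\phi$ which end at $t-1$. The profile consists of the sequences
\[
(v,\ k+c,\ w),\qquad (\nu_0,\dots,\nu_{\ell+1}),\qquad (w+k,\ v+c).
\]
Theorem \ref{thm:maps} classifies indecomposable maps by these counts, with no restriction on length or nesting. It also gives six simple conditions, any one of which forces an indecomposable map to be determined by its barcodes.

\subsection*{Zigzag Modules}
A map of zigzag modules is a three-parameter module supported on a staircase. Hence an indecomposable one also has a root, and it is determined by that root in the real case; see Theorem \ref{thm:zigzag}.

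\subsection*{Outline}
Section \ref{sec:setting} introduces profiles and flag spaces and recalls Kac's theorem. In Section \ref{sec:flags} we pass from modules to flags and back, keeping track of automorphism groups. Section \ref{sec:roots} contains the classification. It is specialised to maps in Section \ref{sec:maps} and to maps of zigzag modules in Section \ref{sec:zigzag}.

\subsection*{Related work}
Escolar and Hiraoka \cite{EH} found all indecomposable maps of length at most four, and an algorithm for this range appears in \cite{AEHT}. Buchet and Escolar \cite{BE} built infinite families in greater lengths. The matching theorem of \cite{JNT} was extended to nearly invertible maps in \cite{UG}. Carlsson and Zomorodian \cite{CZ} parametrised multiparameter modules with fixed generators and relations, and showed that continuous moduli occur. The representation type of grids is known \cite{Les,BBOS}, and \cite{BBS} is a recent survey. These works do not say which indecomposables exist in the wild range.

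Our tools are classical. The description of multigraded reflexive modules by flags comes from toric geometry \cite{Kly,Per}. The passage between modules of finite length and their second syzygies is due to Horrocks \cite{Hor}; see also \cite{AB}. Section \ref{sec:flags} is a multigraded combination of these two ideas, with proofs included. We then use the theorems of Kac \cite{Kac80,Kac83} and of Magyar, Weyman and Zelevinsky \cite{MWZ}. To our knowledge, the resulting classification of persistence modules and its expression in terms of barcodes are new.

The closest result that we know is due to Kussin, Lenzing and Meltzer \cite{KLM}. They identify the derived category of a three-dimensional grid with the stable category of vector bundles on a weighted projective line, and such bundles satisfy a version of Kac's theorem \cite{CB}. That route attaches roots of a loop algebra to complexes. It does not by itself say which roots belong to modules, or how many modules each one carries.

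\section{Persistence Modules and Flag Spaces}\label{sec:setting}

Fix $d\geq 3$ and positive integers $m=(m_1,\dots,m_d)$. A \textbf{persistence module} on the grid
\[
\Gamma=\prod_{j=1}^d\{0,\dots,m_j-1\}
\]
is a functor from this poset to finite-dimensional vector spaces over $\F$. Modules with one or two parameters are included by setting some $m_j$ equal to $1$. Finitely presented modules over $\mathbb{R}^d$ are also covered, since they are determined by their restriction to a finite grid.

Extension by zero turns a persistence module on $\Gamma$ into a finite-dimensional $\Z^d$-graded module over $R=\F[x_1,\dots,x_d]$. We call any such graded module \textbf{finite}. All maps of graded modules preserve degrees. Write $\beta_n(p)=\dim\Tor^R_n(M,\F)_p$, so that $\beta_0(p)$ and $\beta_1(p)$ count the generators and relations of degree $p$ in a minimal presentation. If $M$ lives on $\Gamma$, the Koszul complex shows that these numbers vanish unless $0\le p_j\le m_j$ for all $j$.

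\begin{definition}
The \textbf{profile} $\alpha(M)$ of a persistence module $M$ on $\Gamma$ consists of the integers
\[
\alpha^j_i=\sum_{p\,:\,p_j=i}\big(\beta_1(p)-\beta_0(p)\big),\qquad 1\le j\le d,\quad 0\le i\le m_j.
\]
The $d$ sequences $\alpha^j$ have a common sum, which we denote by $r$.
\end{definition}

\begin{definition}
A \textbf{flag space} is a finite-dimensional vector space $U$ with $d$ increasing filtrations $(U^j_i)_{i\in\Z}$, each equal to $0$ for small $i$ and to $U$ for large $i$. Morphisms are linear maps which preserve every filtration. The \textbf{jumps} of $U$ are the numbers $\dim U^j_i/U^j_{i-1}$. We say that $U$ has \textbf{type} $m$ if $U^j_{-1}=0$ and $U^j_{m_j}=U$ for all $j$. A one-dimensional flag space is a \textbf{line}, and a direct sum of lines is \textbf{split}.
\end{definition}

Kernels carry the induced flags. The \textbf{Rees module} of $U$ is the graded $R$-module
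\[
\Rees(U)_p=U^1_{p_1}\cap\dots\cap U^d_{p_d},
\]
on which the variables act by inclusions.

\begin{lemma}\label{lem:rees}
The functor $\Rees$ is fully faithful and preserves kernels. It identifies split flag spaces with finitely generated graded free modules.
\end{lemma}
\begin{proof}
We recover $U$ by taking all coordinates of $p$ large, and $U^j_i$ by taking $p_j=i$ and the other coordinates large. This gives full faithfulness. Kernels commute with intersections. Finally, the line whose $j$-th flag jumps at $p_j$ has as its Rees module the free module on one generator of degree $p$.
\end{proof}

Let $\Star_m$ be the star-shaped quiver with a central vertex and $d$ arms, where the $j$-th arm has $m_j$ further vertices and all arrows point towards the centre. Flag spaces of type $m$ are the representations of $\Star_m$ whose maps are all injective.

\begin{lemma}\label{lem:inj}
An indecomposable representation of $\Star_m$ which is nonzero at the centre is a flag space.
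\end{lemma}
\begin{proof}
Decompose one arm, together with the centre, into interval modules. The intervals which miss the centre form a direct summand of the whole representation, so there are none. Hence the maps on that arm are injective.
\end{proof}

We identify a family of sequences $\alpha^j$ with common sum $r$ with a dimension vector of $\Star_m$. It has the value $r$ at the centre and the partial sums of $\alpha^j$ along the $j$-th arm. In these coordinates the Tits form, which is the sum of the squares at the vertices minus the sum of the products along the arrows, becomes
\begin{equation}\label{eq:Q}
Q(\alpha)=\frac12\Big(\sum_{i,j}(\alpha^j_i)^2-(d-2)\,r^2\Big).
\end{equation}
Let $(\alpha,\gamma)=Q(\alpha+\gamma)-Q(\alpha)-Q(\gamma)$, and let $e_u$ be the unit vector at a vertex $u$. The Weyl group is generated by the reflections $\alpha\mapsto\alpha-(\alpha,e_u)e_u$. The \textbf{real roots} are the images of the $e_u$ under this group, and they have $Q=1$. The positive \textbf{imaginary roots} are the images of the nonzero vectors $\alpha\geq0$ with connected support and $(\alpha,e_u)\le0$ for all $u$. They have $Q\le0$.

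\begin{theorem}[Kac \cite{Kac80,Kac83}]\label{thm:kac}
Let $\alpha$ be a dimension vector of a finite quiver without loops.
\begin{enumerate}
\item Over an algebraically closed field, an indecomposable representation of dimension $\alpha$ exists if and only if $\alpha$ is a positive root. It is unique up to isomorphism if $\alpha$ is real. If $\alpha$ is imaginary there are infinitely many, and they depend on exactly $1-Q(\alpha)$ parameters.
\item Over $\F_q$, the number of absolutely indecomposable representations of dimension $\alpha$, up to isomorphism, is a polynomial $A_\alpha(q)\in\Z[q]$. It vanishes unless $\alpha$ is a positive root. In that case it is monic of degree $1-Q(\alpha)$ and depends only on the Weyl orbit of $\alpha$. The number of all isomorphism classes of dimension $\alpha$ is also a polynomial in $q$.
\end{enumerate}
\end{theorem}

Here the number of parameters is the maximum of $\dim X_s-s$, where $X_s$ is the union of the $s$-dimensional orbits of indecomposables in the representation space.

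\section{Constructing the Flags of a Module}\label{sec:flags}

\subsection{Flags from presentations}
By Lemma \ref{lem:rees}, a finite free presentation of a finite module $M$ is the same thing as a morphism $\pi:P_1\to P_0$ of split flag spaces with $\coker\Rees(\pi)\cong M$. We call $\pi$ itself a \textbf{presentation}. Its matrix is the usual presentation matrix with all variables set to $1$.

\begin{definition}
The flag space $\Fl(M)$ is the kernel of a minimal presentation of $M$.
\end{definition}

This is well defined up to isomorphism and takes direct sums to direct sums.

\begin{lemma}\label{lem:onto}
Let $\pi:P_1\to P_0$ be a presentation of a finite module $M$.
\begin{enumerate}
\item Choose one subspace from each of at most $d-1$ flags. Then $\pi$ maps their intersection in $P_1$ onto their intersection in $P_0$.
\item The kernel of $\pi$ is the direct sum of $\Fl(M)$ and a split flag space.
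\item If $M$ lives on $\Gamma$, then $\Fl(M)$ has type $m$ and its jumps are $\alpha(M)$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $M_p=0$ as soon as one coordinate of $p$ is large. Taking the unused coordinates large gives (1). For (2), every presentation is the direct sum of a minimal one, an identity $P\to P$ and a map $P'\to0$. By (1), the map $\pi$ is onto on each subspace, so the jumps of its kernel are those of $P_1$ minus those of $P_0$. Applied to a minimal presentation, this gives (3).
\end{proof}

We will use one consequence of (1) several times:
\begin{equation}\label{eq:desc}
\text{a linear map $h$ from $P_0$ to a flag space is a morphism whenever $h\pi$ is one.}
\end{equation}

\begin{prop}\label{prop:functor}
Let $\pi:P_1\to P_0$ and $\pi':P_1'\to P_0'$ be presentations of finite modules $M$ and $M'$, with kernels $U$ and $U'$. Every morphism $f:U\to U'$ induces a map $\bar f:M\to M'$. The assignment $f\mapsto\bar f$ is linear and surjective, and it respects identities and composition. Moreover, $\bar f=0$ if and only if $f$ factors through a split flag space.
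\end{prop}
\begin{proof}
\textbf{Step 1: Extending morphisms.} We claim that every morphism from $U$ to a split flag space $P$ extends to $P_1$. Let $N$ be the image of $\Rees(\pi)$. The exact sequence
\[
0\to\Rees(U)\to\Rees(P_1)\to N\to0
\]
places the obstruction in $\Ext^1_R(N,\Rees(P))\cong\Ext^2_R(M,\Rees(P))$. This group vanishes, because $M$ has finite length and $\Rees(P)$ is free over a polynomial ring in $d\geq3$ variables \cite[Chapter 18]{Eis}.

\textbf{Step 2: The induced map.} Extend $f$ to $f_1:P_1\to P_1'$. There is a unique linear map $f_0:P_0\to P_0'$ with $f_0\pi=\pi'f_1$, and it is a morphism by \eqref{eq:desc}. The pair $(f_1,f_0)$ induces $\bar f$ on cokernels.

Two extensions of $f$ differ by $h\pi$ for some linear map $h:P_0\to P_1'$, which is again a morphism by \eqref{eq:desc}. The corresponding maps $f_0$ then differ by $\pi'h$, which induces zero on cokernels. So $\bar f$ is well defined. Linearity and compatibility with composition follow. Every map $M\to M'$ lifts to the free presentations, and this gives surjectivity.

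\textbf{Step 3: The kernel.} Suppose that $\bar f=0$. As $\Rees(P_0)$ is free, we have $f_0=\pi'h$ for a morphism $h:P_0\to P_1'$. Then $f_1-h\pi$ takes values in $U'$ and restricts to $f$ on $U$. Thus $f$ factors through $P_1$.

Conversely, suppose that $f$ factors as $U\to P\to U'$ with $P$ split. Extending the first map to $P_1$ gives an extension $f_1$ with values in $U'$. Then $f_0=0$, and so $\bar f=0$.
\end{proof}

\begin{cor}\label{cor:embed}
Let $M$ and $M'$ be finite modules.
\begin{enumerate}
\item A morphism $f:\Fl(M)\to\Fl(M')$ is invertible if and only if $\bar f$ is. In particular, $M\cong M'$ if and only if $\Fl(M)\cong\Fl(M')$.
\item The flag space $\Fl(M)$ has no line as a summand. It is indecomposable if and only if $M$ is.
\item The group $\Aut(M)$ is the quotient of the stabiliser of the $d$ flags in $\GL(\Fl(M))$ by a unipotent normal subgroup.
\end{enumerate}
\end{cor}
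\begin{proof}
First let $f$ be an endomorphism of $\Fl(M)$ with $\bar f$ invertible. Since $\Rees(P_0)\to M$ is a projective cover, $f_0$ is invertible. It restricts to an injective endomorphism of $N$, which is bijective because $N$ is finite-dimensional in each degree. Since $\Rees(P_1)\to N$ is also a projective cover, $f_1$ is invertible, and hence so is $f$. In general, choose $g$ with $\bar g=\bar f^{-1}$ and apply this argument to $gf$ and $fg$. This proves the nontrivial direction of (1).

If $e$ is the projection onto a split summand, then $\bar e=0$. So $1-e$ is invertible by (1), and $e=0$. Next, the surjection $\End(\Fl(M))\to\End(M)$ reflects units, so its kernel $J$ lies in the radical and is nilpotent. Therefore one of these algebras is local exactly when the other is, which completes (2). It also gives $\Aut(M)\cong\Aut(\Fl(M))/(1+J)$, which is (3).
\end{proof}

Part (3) is a multiparameter counterpart of the description of the space of barcode bases in \cite{JNT}.

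\subsection{Three parameters}
For the rest of this section $d=3$. Given a flag space $U$ and $p\in\Z^3$, abbreviate $A=U^1_{p_1}$, $B=U^2_{p_2}$ and $C=U^3_{p_3}$, and set
\begin{equation}\label{eq:D}
D(U)_p=\frac{(A+B)\cap C}{(A\cap C)+(B\cap C)}.
\end{equation}
The inclusions make $D(U)$ a graded module. The quotient vanishes if any one of $A,B,C$ is $0$ or $U$. Hence $D(U)=0$ for split $U$, and $D(U)$ lives on $\Gamma$ when $U$ has type $m$.

\begin{lemma}\label{lem:inverse}
If $U$ is the kernel of a presentation $\pi:P_1\to P_0$ of a finite module $M$, then $D(U)\cong M$.
\end{lemma}
\begin{proof}
Consider the complex $K(U)$ given by
\[
(A\cap B)\oplus(A\cap C)\oplus(B\cap C)\longrightarrow A\oplus B\oplus C\longrightarrow U.
\]
The first map is $(s,t,u)\mapsto(s-t,\,u-s,\,t-u)$ and the second is the sum. Its cohomology in the first position is $A\cap B\cap C=\Rees(U)_p$.

In the middle position, $(a,b,c)\mapsto c$ induces a surjection from the cohomology onto $D(U)_p$. This map is also injective. Indeed, if $c=t-u$ with $t\in A\cap C$ and $u\in B\cap C$, then subtracting the image of $(0,t,u)$ leaves a cocycle $(s,-s,0)$ with $s\in A\cap B$. This is the image of $(s,0,0)$.

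By Lemma \ref{lem:onto}(1), the sequence $0\to K(U)\to K(P_1)\to K(P_0)\to0$ is exact. Its long exact sequence contains
\[
\Rees(P_1)_p\to\Rees(P_0)_p\to D(U)_p\to D(P_1)_p=0,
\]
naturally in $p$.
\end{proof}

The next lemma is where the restriction to three parameters is essential.

\begin{lemma}\label{lem:dense}
Every flag space $U$ is the kernel of a presentation of a finite module.
\end{lemma}
\begin{proof}
Give the dual space $U^*$ the flags in which $(U^*)^j_i$ is the annihilator of $U^j_{-i-1}$. This duality is an involution and preserves split flag spaces.

\textbf{Step 1: A short resolution of the dual.} Fix a large integer $n$. For $j=1,2,3$, let $X_j$ be $U^*$ with its $j$-th flag kept and the other two replaced by the flag which jumps from $0$ to $U^*$ at $-n$. Define $X_0$ by replacing all three flags. These spaces are split, and $U^*$ is the kernel of
\[
X_1\oplus X_2\oplus X_3\to X_0\oplus X_0,\qquad (s,t,u)\mapsto(s-t,\,t-u).
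\]
Thus $\Rees(U^*)$ is a finitely generated second syzygy. Choose a split $P$ and a morphism $\epsilon:P\to U^*$ with $\Rees(\epsilon)$ surjective, and put $L=\ker\epsilon$. Then $\Rees(L)$ is a third syzygy over $\F[x_1,x_2,x_3]$, so it is free by Hilbert's syzygy theorem. By Lemma \ref{lem:rees}, the flag space $L$ is split.

\textbf{Step 2: Dualising.} Let $\pi:P^*\to L^*$ be the restriction map. Since $\epsilon$ is onto on every subspace of every flag, the kernel of $\pi$ with its induced flags is $U^{**}=U$. It remains to show that $\coker\Rees(\pi)$ is finite.

Choose two of the three flags. Any two flags admit a common adapted basis, so take such a basis of $U^*$. As $\epsilon$ is onto on pairwise intersections, we can lift this basis to obtain a section $\sigma$ of $\epsilon$ which preserves the two chosen flags. The retraction $1-\sigma\epsilon:P\to L$ preserves them too, and its dual is a section of $\pi$ which preserves them.

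Hence $\pi$ is onto on all pairwise intersections. So $\coker\Rees(\pi)$ vanishes in degree $p$ whenever some coordinate of $p$ is large. It also vanishes whenever some coordinate is very negative, and it is therefore finite.
\end{proof}

\begin{theorem}\label{thm:flags}
Let $d=3$ and let $\F$ be any field. Then $M\mapsto\Fl(M)$ is a bijection between isomorphism classes of
\begin{itemize}
\item persistence modules on $\Gamma$, and
\item flag spaces of type $m$ with no line as a summand.
\end{itemize}
Its inverse is $D$. It preserves direct sums and indecomposability, and the jumps of $\Fl(M)$ are $\alpha(M)$.
\end{theorem}
\begin{proof}
By Lemma \ref{lem:onto}, Corollary \ref{cor:embed} and Lemma \ref{lem:inverse}, only surjectivity remains. Let $U$ have type $m$ and no line as a summand. Lemmas \ref{lem:dense} and \ref{lem:onto}(2) give $U\cong\Fl(M)$ for some finite module $M$. Then $M\cong D(U)$, which lives on $\Gamma$.
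\end{proof}

With two parameters, the flags can be read directly from a presentation.

\begin{lemma}\label{lem:two}
Let $m_3=1$, and regard a module $M$ on $\Gamma$ as a bigraded module over $\F[x_1,x_2]$.
\begin{enumerate}
\item Suppose that a minimal presentation over this ring has $b_0$ generators and $b_1$ relations. Then $\alpha^1$ and $\alpha^2$ count the relations by their first and second coordinates, and $\alpha^3=(b_1-b_0,\,b_0)$.
\item Let $\rho:P_1\to P_0$ be any presentation over this ring. Then $P_1$, with its two flags and the subspace $\ker\rho$, is the direct sum of $\Fl(M)$ and a split flag space.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $x_3$ acts as zero, the Koszul complex shows that passing to $R$ adds exactly one minimal relation $x_3g$ for each minimal generator $g$. This gives (1). Adjoining the relations $x_3g$ to $\rho$ gives the presentation $(\rho,1):P_1\oplus P_0\to P_0$ over $R$. Its kernel is the graph of $-\rho$, which is the flag space described in (2). Now apply Lemma \ref{lem:onto}(2).
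\end{proof}

\section{The Space of Indecomposable Modules}\label{sec:roots}

We measure the number of parameters of a family of modules on the corresponding representations of $\Star_m$.

\begin{theorem}\label{thm:main}
Let $\F$ be algebraically closed.
\begin{enumerate}
\item For every $d\ge3$, the profile of an indecomposable persistence module $M$ on $\Gamma$ is a positive root of $\Star_m$ with $r\geq2$. In particular $Q(\alpha(M))\le1$. If equality holds, then $M$ is the only indecomposable with this profile, up to isomorphism.
\item For $d=3$, every positive root $\alpha$ with $r\geq2$ is the profile of an indecomposable module on $\Gamma$. If $\alpha$ is imaginary, there are infinitely many such modules, and they depend on exactly $1-Q(\alpha)$ parameters.
\end{enumerate}
\end{theorem}
\begin{proof}
By Lemma \ref{lem:onto} and Corollary \ref{cor:embed}, the flag space $\Fl(M)$ is an indecomposable representation of $\Star_m$ with dimension vector $\alpha(M)$. It is not a line, and it determines $M$. So (1) follows from Theorem \ref{thm:kac}.

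Now let $d=3$ and $r\geq2$. By Lemma \ref{lem:inj}, every indecomposable representation of dimension $\alpha$ is a flag space, and it has no line as a summand. Theorem \ref{thm:flags} puts these representations in bijection with the indecomposable modules of profile $\alpha$. Theorem \ref{thm:kac} then gives (2).
\end{proof}

The construction of $\Fl(M)$ commutes with field extensions, and modules which become isomorphic over an extension are already isomorphic. So part (1) holds over any field for absolutely indecomposable modules.

\begin{cor}\label{cor:count}
Let $d=3$ and $\F=\F_q$, and let $\alpha$ be a profile with $r\geq2$.
\begin{enumerate}
\item There are exactly $A_\alpha(q)$ isomorphism classes of absolutely indecomposable modules with profile $\alpha$. This number is unchanged when the entries of any one sequence $\alpha^j$ are permuted.
\item The number of isomorphism classes of all modules with profile $\alpha$ is a polynomial in $q$.
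\end{enumerate}
\end{cor}
\begin{proof}
The reflections at the vertices of the $j$-th arm exchange adjacent entries of $\alpha^j$. So (1) follows from Theorems \ref{thm:flags} and \ref{thm:kac}.

Every representation of $\Star_m$ is uniquely a direct sum of some $\Fl(M)$, some lines, and some interval modules supported on the arms. The generating series of the modules by profile is therefore the generating series of all representations multiplied by $\prod_\gamma(1-X^\gamma)$. Here $\gamma$ runs over the finitely many dimension vectors of these lines and intervals. This factor does not depend on $q$, so (2) follows from Theorem \ref{thm:kac}.
\end{proof}

\begin{rem}\label{rem:test}
For $d=3$, the usual reflection algorithm decides whether nonnegative sequences with common sum $r\geq1$ form a root. Let $\Delta$ be the sum of their three largest entries, one from each sequence, minus $r$.
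\begin{enumerate}
\item If $r=1$, they form a real root.
\item If $\Delta\le0$, they form an imaginary root.
\item Otherwise subtract $\Delta$ from each of these three entries. If an entry becomes negative, they do not form a root. If not, repeat.
\end{enumerate}
Indeed, after sorting each sequence in increasing order we have $(\alpha,e_u)\le0$ on the arms and $(\alpha,e_u)=\Delta$ at the centre. Step (3) is the central reflection. It cannot take a root with $r\geq2$ to one supported on an arm, and all other positive roots have nonnegative entries by Lemma \ref{lem:inj}. Since $r$ decreases, there are at most $r$ rounds.
\end{rem}

We can also say exactly where continuous moduli begin. Write $\gamma\le\alpha$ if $\gamma^j_i\le\alpha^j_i$ for all $i$ and $j$. Consider the following conditions on three sequences, taken in any order:
\begin{enumerate}
\item[(a)] each sequence has at least three nonzero entries;
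\item[(b)] one has two entries $\geq2$, and the other two have at least four nonzero entries each;
\item[(c)] one has two entries $\geq3$, another has three entries $\geq2$, and the third has at least six nonzero entries.
\end{enumerate}
The list in \cite[Theorem 2.2]{MWZ} says the following. Over an algebraically closed field, there are finitely many triples of flags with jumps $\alpha$, up to isomorphism, if and only if none of (a), (b), (c) holds.

\begin{theorem}\label{thm:finite}
Let $d=3$, let $\F$ be algebraically closed, and let $\alpha$ consist of three nonnegative sequences with a common sum. There are finitely many isomorphism classes of modules $M$ with $\alpha(M)\le\alpha$ if and only if none of \textup{(a), (b), (c)} holds. In that case each indecomposable one is determined by its profile.
\end{theorem}
\begin{proof}
If $\alpha(M)\le\alpha$, then $\alpha-\alpha(M)$ is the family of jumps of a split flag space $P$. The space $\Fl(M)\oplus P$ has jumps $\alpha$, and applying $D$ to it recovers $M$. Conversely, every flag space with jumps $\alpha$ has this form by Theorem \ref{thm:flags}, and there are finitely many possibilities for $P$. So the two finiteness questions are equivalent. In the finite case, Theorem \ref{thm:main}(2) excludes imaginary roots below $\alpha$, and Theorem \ref{thm:main}(1) gives the last claim.
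\end{proof}

\begin{ex}
With one parameter, $m=(n,1,1)$ and $\Star_m$ has type $D_{n+3}$. Its positive roots with $r\ge2$ describe three distinct lines in a plane, with the first flag jumping at two indices $a<b+1$. These are the bars $[a,b]$, so Theorem \ref{thm:main} contains the barcode theorem. The $3\times3$ grid and the $2\times2\times2$ grid give the affine diagrams $\widetilde E_7$ and $\widetilde E_6$.
\end{ex}

\begin{rem}
Theorem \ref{thm:main}(2) fails for every $d\geq4$. By Lemma \ref{lem:onto}(1), a presentation has a section which preserves any chosen $d-1$ flags. For those flags, $\Fl(M)$ is a summand of a split space and is therefore split. So the real root given by three distinct lines in a plane is not the profile of an indecomposable module.
\end{rem}

\section{Classifying Maps of Persistence Modules}\label{sec:maps}

A map $\phi:V\to W$ of persistence modules of length $\ell+1$, as in \eqref{eq:ladder}, is a module on the grid with $m=(2,\ell+1,1)$. The star $\Star_m$ is then the diagram $E_{\ell+5}$, with the usual conventions $E_5=D_5$ and $E_9=\widetilde E_8$. We write bars as closed intervals $[a,b]$.

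\begin{definition}
Let $v,w,k,c$ be the numbers of bars of $V$, $W$, $\ker\phi$ and $\coker\phi$. For $0\le t\le\ell+1$, let $\nu_t$ be the number of bars $[t,b]$ in $W$ and $\ker\phi$ plus the number of bars $[a,t-1]$ in $V$ and $\coker\phi$. All bars are counted with multiplicity.
\end{definition}

\begin{prop}\label{prop:bars}
The profile of $\phi$ is
\[
\alpha^1=(v,\ k+c,\ w),\qquad\alpha^2=(\nu_0,\dots,\nu_{\ell+1}),\qquad\alpha^3=(w+k,\ v+c).
\]
Hence $r=v+w+k+c$, and
\[
Q(\phi)=\frac12\Big(v^2+w^2+(k+c)^2+\sum_t\nu_t^2\Big)-(w+k)(v+c).
\]
\end{prop}
\begin{proof}
We compute $\Tor$ over $\F[x_1,x_2]$ from the Koszul complex, taking homology with respect to $x_1$ first. In $x_1$-degree $i$ this gives $\F[x_2]$-modules $H_0^i$ and $H_1^i$, where
\[
(H_0^0,H_1^0)=(V,0),\qquad(H_0^1,H_1^1)=(\coker\phi,\ker\phi),\qquad(H_0^2,H_1^2)=(0,W).
\]
The resulting spectral sequence has two rows and two columns, so it degenerates. The generators in $x_1$-degree $i$ are therefore counted by $\Tor_0(H_0^i,\F)$, and the relations by $\Tor_1(H_0^i,\F)\oplus\Tor_0(H_1^i,\F)$, all over $\F[x_2]$.

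A bar $[a,b]$ contributes one dimension to $\Tor_0$ in degree $a$ and one to $\Tor_1$ in degree $b+1$. So there are $v+c$ generators. There are $v$, $k+c$ and $w$ relations in $x_1$-degrees $0$, $1$ and $2$, and there are $\nu_t$ relations in $x_2$-degree $t$. Now apply Lemma \ref{lem:two} and \eqref{eq:Q}.
\end{proof}

\begin{theorem}\label{thm:maps}
Let $\F$ be algebraically closed, and consider maps between persistence modules of length $\ell+1$.
\begin{enumerate}
\item An indecomposable map with prescribed counts $(v,w,k,c,\nu)$ exists if and only if the profile in Proposition \ref{prop:bars} is a positive root of $E_{\ell+5}$ with $r\geq2$. It is unique if $Q=1$. Otherwise such maps form a family with $1-Q$ parameters.
\item An indecomposable map $\phi$ is determined, among indecomposable maps, by its counts if any of the following holds:
\[
v\le1,\quad w\le1,\quad k+c\le1,\quad v+c\le2,\quad w+k\le2,\quad\#\{t:\nu_t\ne0\}\le5.
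\]
\item If a map $\phi$ satisfies none of these six conditions, then there are infinitely many non-isomorphic indecomposable maps with profile at most $\alpha(\phi)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Part (1) is Theorem \ref{thm:main} combined with Proposition \ref{prop:bars}. Since $\alpha^1$ has three entries and $\alpha^3$ has two, conditions (a) and (b) of Section \ref{sec:roots} cannot hold. Condition (c) holds exactly when all six conditions in (2) fail. So (2) and (3) follow from Theorem \ref{thm:finite}, since finitely many indecomposables would yield only finitely many maps of bounded profile.
\end{proof}

In this language, the theorem of \cite{JNT} says that only profiles with $v,w\le1$ occur among the summands of a map without strictly nested bars.

\begin{rem}
Barcode bases give the flags explicitly. Let $\Phi$ be the matrix of $\phi$ in barcode bases of $V$ and $W$, with one column for each bar of $V$ and one row for each bar of $W$. Take one generator for each bar. A bar $[a,b]$ of $V$ gives relations in degrees $(0,b+1)$ and $(1,a)$. A bar $[a,b]$ of $W$ gives relations in degrees $(1,b+1)$ and $(2,a)$. With the relations in this order, the presentation matrix is
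\[
\rho=\begin{bmatrix}\mathrm{Id}_v&\mathrm{Id}_v&0&0\\0&-\Phi&\mathrm{Id}_w&\mathrm{Id}_w\end{bmatrix}.
\]
By Lemma \ref{lem:two}, the two coordinate flags on $\F^{2v+2w}$ defined by these degrees, together with $\ker\rho$, give $\Fl(\phi)$ up to split summands.
\end{rem}

\begin{ex}
The diagrams $D_5$, $E_6$, $E_7$ and $E_8$ have $20$, $36$, $63$ and $120$ positive roots. Of these, $4+\binom{\ell+2}{2}$ have $r=0$ and $6(\ell+2)$ have $r=1$. So there are
\[
3,\quad 11,\quad 29,\quad 76
\]
indecomposable maps of lengths $1,2,3,4$. This agrees with the Auslander--Reiten quivers computed in \cite{EH}.
\end{ex}

\begin{ex}
Let $V$ have the nested bars $[1,4]$ and $[2,3]$, let $W$ have the single bar $[0,3]$, and take $\Phi=[\,1\ \ 1\,]$. This is one of the maps shown in \cite{JNT} not to be a partial matching. Its kernel is $[2,4]$ and its cokernel is $[0,0]$. Thus $(v,w,k,c)=(2,1,1,1)$, $\nu=(1,1,1,0,1,1)$ and $Q=1$. It is the unique indecomposable with these counts.

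Now add the bar $[1,2]$ to $W$ and take
\[
\Phi=\begin{bmatrix}1&1\\1&\lambda\end{bmatrix},\qquad\lambda\ne0,1.
\]
All changes of barcode basis are diagonal, so these maps are indecomposable and pairwise non-isomorphic. The kernel is $[3,4]$ and the cokernel is $[0,1]$, which gives the profile
\[
\delta=\big((2,2,2),\ (1,1,1,1,1,1),\ (3,3)\big).
\]
This is the null root of $\widetilde E_8$. In length five, the only imaginary roots are the multiples $n\delta$, and $A_{n\delta}(q)=q+8$ \cite{Kac83}. So over $\F_q$ each of them carries exactly $q+8$ absolutely indecomposable maps, and every other root with $r\geq2$ carries one.
\end{ex}

\begin{rem}
Theorem \ref{thm:maps}(2) applies to the map on persistent homology obtained by adding one simplex to a filtered complex. The relative homology is then a single bar. In each homological degree, the long exact sequence shows that one of $\ker\phi$ and $\coker\phi$ vanishes and the other has at most one bar. So $k+c\le1$ for every indecomposable summand, however the bars of $V$ and $W$ are nested.
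\end{rem}

\section{Zigzag Modules}\label{sec:zigzag}

Fix a type $\tau$ of zigzag module of length $\ell+1$, that is, a direction for each of its $\ell$ arrows. Define points $z_0,\dots,z_\ell$ in $\Z^2$ by $z_0=(0,\ell)$ and
\[
z_i=\begin{cases}z_{i-1}+(1,0)&\text{if the $i$-th arrow points forward,}\\ z_{i-1}-(0,1)&\text{if it points backward.}\end{cases}
\]
For $i<j$, we have $z_i\le z_j$ exactly when all the arrows between them point forward, and $z_j\le z_i$ exactly when all of them point backward. In either case, every lattice point between $z_i$ and $z_j$ lies on the path. Hence
\[
Z_\tau=\{z_0,\dots,z_\ell\}\times\{0,1\}
\]
is a convex subset of the grid with $m=(\ell+1,\ell+1,2)$. Extension by zero identifies maps of zigzag modules of type $\tau$ with the modules on this grid which are supported on $Z_\tau$. We define the profile of such a map to be the profile of its extension.

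\begin{theorem}\label{thm:zigzag}
Over any field, isomorphism classes of maps between zigzag modules of type $\tau$ are in bijection with isomorphism classes of flag spaces $U$ of type $m$ which have no line as a summand and satisfy
\[
(U^1_{p_1}+U^2_{p_2})\cap U^3_{p_3}=(U^1_{p_1}\cap U^3_{p_3})+(U^2_{p_2}\cap U^3_{p_3})\qquad\text{for all }p\notin Z_\tau.
\]
Over an algebraically closed field, the profile of an indecomposable map is a positive root of $\Star_m$. If this root is real, no other indecomposable map has the same profile.
\end{theorem}
\begin{proof}
By \eqref{eq:D}, the displayed condition says that $D(U)$ is supported on $Z_\tau$. So the first claim follows from Theorem \ref{thm:flags}. The other two follow from Theorem \ref{thm:main}(1).
\end{proof}

The support condition excludes some roots, and we do not determine which ones remain for a general $\tau$. When all arrows point the same way, the smaller grid of Section \ref{sec:maps} gives the complete answer.

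\end{document}
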